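\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title[Low-rank sums of squares on real curves]
{Spurious critical points of low-rank sums of squares on a real algebraic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine how many squares are needed for the Burer--Monteiro formulation of sum of squares optimization on a real curve of genus $g$ to have no spurious second-order critical points. In every degree, $g+2$ squares suffice, even on singular curves, and $g+1$ suffice on smooth non-hyperelliptic curves. These numbers are optimal on every smooth curve with a real point: in large degree, any smaller number allows non-global local minima. We also show that, for a general target, about $\sqrt{8g}$ squares suffice, and that this order of growth is optimal.
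\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a geometrically integral projective curve over $\R$, of arithmetic genus $g$, and let $L$ be a line bundle on $C$. Sheaves and sections are defined over $\R$ unless otherwise stated. Put $V:=H^0(L)$ and $V_2:=H^0(L^2)$, and let $\Sigma\subseteq V_2$ be the convex cone of sums of squares of elements of $V$. For instance, if $C$ is a plane curve and $L=\cO_C(d)$, then $\Sigma$ consists of the sums of squares of forms of degree $d$, modulo the equation of $C$.

Minimizing a convex function $F:V_2\to\R$ on $\Sigma$ is a semidefinite optimization problem. The basic case is $F(h)=\|h-f\|^2$, for an inner product on $V_2$ and a {\em target} $f\in V_2$. The method of Burer and Monteiro \cite{BM1,BM2} fixes a number $k$ of squares and applies local descent to the non-convex function
$$F\circ\sigma_k:V^k\to\R,\qquad \sigma_k(u_1,\dots,u_k):=u_1^2+\dots+u_k^2 .$$
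We always take $F$ of class $\mathcal C^2$. A point $u\in V^k$ is {\em $2$-critical} if $F\circ\sigma_k$ has zero gradient and positive semidefinite Hessian at $u$. Such a point is {\em spurious} if $\sigma_k(u)$ does not minimize $F$ on $\Sigma$. If there are no spurious points, then every local minimum of $F\circ\sigma_k$ solves the convex problem.

The general theory of the method excludes spurious points for generic data when $k$ is of the order of $\sqrt{\dim V_2}$ (cf.\ \cite{BVB,Ci}). This bound grows with $\deg L$. On the projective line, Legat, Yuan and Parrilo removed both the genericity and the dependence on the degree.

\begin{theorem}[\cite{LYP}]\label{thm:LYP}
Let $C=\mathbb P^1$, $L=\cO(d)$ and $k\ge2$. For every inner product on $V_2$ and every $f\in\Sigma$, each $2$-critical point $u$ of $\|\sigma_k-f\|^2$ satisfies $\sigma_k(u)=f$.
\end{theorem}

Blekherman, Sinn, Velasco and Zhang \cite{BSVZ} single out two directions in which Theorem \ref{thm:LYP} might extend. The first is that of varieties of minimal degree, where they find spurious points already on surfaces. The second is that of other curves, starting with plane cubics and $k=3$, for which they report numerical experiments. Their general result \cite[Theorem 1.5]{BSVZ} bounds the size of the bad locus. It applies to a smooth variety with dense real points on which any $k$ independent linear forms without common zeros generate all quadrics, and it says that the images of spurious points in the interior of $\Sigma$ have codimension at least two. As far as we know, it has remained open for every curve of positive genus whether some $k$ independent of $\deg L$ excludes all spurious points.

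We answer this question and find the exact threshold. A smooth curve will be called {\em hyperelliptic} if its complexification is a double cover of $\mathbb P^1$, so that this includes all smooth curves with $g\le2$.

\begin{theorem}\label{thm:main}
Let $C$ be a geometrically integral projective curve over $\R$ of arithmetic genus $g$, and let $L$ be a line bundle on $C$.
\begin{enumerate}
\item[(i)] If $k\ge g+2$, then $F\circ\sigma_k$ has no spurious $2$-critical point, for any convex function $F$.
\item[(ii)] If $C$ is smooth and not hyperelliptic, the same holds for $k=g+1$.
\item[(iii)] Assume that $C$ is smooth, $C(\R)\ne\emptyset$ and $\deg L$ is sufficiently large. For each $k\geq 1$ not covered by {\rm (i)} or {\rm (ii)}, there are an inner product on $V_2$ and a section $w\in V$ such that $\|\sigma_k-w^2\|^2$ has a local minimum which is not global.
\end{enumerate}
\end{theorem}

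In particular, three squares suffice on every geometrically integral plane cubic, in all degrees, which accounts for the experiments in \cite{BSVZ}. For $g=0$, part (i) gives back Theorem \ref{thm:LYP}.

The linear growth in $g$ is caused by special targets. In the next statement, a real curve is {\em general} if its complexification lies in a suitable dense Zariski open subset of $\mathcal M_g$.

\begin{theorem}\label{thm:generic}
Let $C$ be smooth.
\begin{enumerate}
\item[(i)] Let $k\ge2$ and $k(k+1)\ge 8g$. For every $L$ and every inner product on $V_2$, and for all $f$ outside a proper algebraic subset of $V_2$, the function $\|\sigma_k-f\|^2$ has no spurious $2$-critical point.
\item[(ii)] Let $k\geq 1$ and $k(k-1)\le 2g$. Assume that $C$ is general, $C(\R)\neq\emptyset$ and $\deg L$ is sufficiently large. Then, for a suitable inner product, $\|\sigma_k-f\|^2$ has a non-global local minimum for all $f$ in a non-empty open subset of the interior of $\Sigma$.
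\end{enumerate}
\end{theorem}

Thus the threshold for general targets has order $\sqrt g$. We do not determine the constant.

The gradient of $F$ at $\sigma_k(u)$ is a linear functional on $H^0(L^2)$. On a smooth curve we read it as the class of an extension of line bundles, as in \cite{LN,GL}. If $u$ is critical, the sections $u_i$ lift to the resulting rank two bundle. When they generate a subsheaf of rank one, the functional is supported on their base locus, and the problem becomes local. When they generate a subsheaf of rank two, both $k$ and the dimension of the span of the products $u_iu_j$ are bounded in terms of $g$ alone. Singular curves are handled by a vanishing theorem of Green. Theorem \ref{thm:generic} uses in addition that, for a general target, the Hessian has constant rank along each critical fiber of $\sigma_k$.

Our references for curves and for semialgebraic sets are \cite{ACGH} and \cite{BCR}.

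\section{Preliminaries}

For $u,v\in V^k$ we write $u\cdot v:=\sum u_iv_i\in V_2$, and we set
$$U:=\langle u_1,\dots,u_k\rangle\subseteq V,\qquad \Syz(u):=\{v\in V^k\;|\;u\cdot v=0\}.$$
The span of the products of two spaces of sections $U_1,U_2$ is denoted by $U_1U_2$. A functional $\ell\in V_2^*$ is {\em non-negative} if $\ell(w^2)\ge0$ for all $w\in V$. Its {\em radical} is $N_\ell:=\{w\in V\;|\;\ell(wV)=0\}$. For $x\in C(\R)$, the evaluation $\ev_x\in V_2^*$ is taken in the square of a real trivialization of $L$, so it is non-negative. When $C$ is smooth, $K$ denotes its canonical bundle.

\subsection{Preliminary results on curves}
The next two theorems are needed only for the lower bounds.

\begin{theorem}[Krasnov, Scheiderer, Bardet; cf.\ {\cite[Corollary 2.10]{S}} and {\cite[Sect.\ 1]{LMP}}]\label{thm:real}
Let $C$ be smooth with $C(\R)\ne\emptyset$. Every divisor of sufficiently large degree is linearly equivalent to a sum of distinct real points.
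\end{theorem}

\begin{theorem}[\cite{BE1,BE2}]\label{thm:BE}
Let $B$ be a general line bundle of degree $g+r$, $r\ge1$, on a general complex curve of genus $g$. Then $\Sym^2H^0(B)\to H^0(B^2)$ has maximal rank. In particular, it is injective if $r(r-1)\le 2g$.
\end{theorem}

The cited papers treat $r\ge3$; the cases $r\le2$ are elementary. The following lemma is a case of Green's vanishing theorem \cite[Theorem 3.a.1]{G}. We recall the argument, since $C$ may be singular.

\begin{lemma}\label{lem:green}
Let $u_1,\dots,u_k\in V$ be linearly independent, with $k\ge g+2$. Let $\mathcal K\subseteq L^{\oplus k}$ be the subsheaf generated by the Koszul syzygies $u_je_i-u_ie_j$. Then $H^1(\mathcal K)=0$.
\end{lemma}

\begin{proof}
We may work over $\mathbb C$. Up to isomorphism $\mathcal K$ depends only on $U$. So we may assume that $u_i(x_j)=\delta_{ij}$ for general smooth points $x_1,\dots,x_k$. By duality, we must show that every homomorphism $\mathcal K\to\omega_C$ is zero. The images $\alpha_{ij}\in H^0(\omega_C)$ of the generators satisfy
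$$u_l\alpha_{ij}+u_i\alpha_{jl}+u_j\alpha_{li}=0 .$$
Hence $\alpha_{ij}$ vanishes at the $k-2\ge g$ general points $x_l$ with $l\ne i,j$. Since $\omega_C$ is torsion free and $h^0(\omega_C)=g$, we get $\alpha_{ij}=0$.
\end{proof}

\begin{lemma}\label{lem:MK}
Let $C$ be smooth and not hyperelliptic, and put $M_K:=\ker(H^0(K)\otimes\cO_C\to K)$. Then $h^1(M_K\otimes K)=g$, and $H^1(M_K\otimes K(T))=0$ for every effective divisor $T$ of degree at least $2$.
\end{lemma}

\begin{proof}
We may work over $\mathbb C$. The two groups are dual to $H^0(M_K^*)$ and $H^0(M_K^*(-T))$. Consider
$$0\to K^{-1}\to H^0(K)^*\otimes\cO_C\to M_K^*\to0 .$$
By Max Noether's theorem $H^0(K)\otimes H^0(K)\to H^0(K^2)$ is surjective. So the first map is injective on $H^1$, and $H^0(M_K^*)=H^0(K)^*$. The zero scheme of a non-zero section is a fiber of the canonical embedding, so it has length at most one.
\end{proof}

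\subsection{Critical points and syzygies}
We call a pair $(u,\ell)\in V^k\times V_2^*$ {\em admissible} if:
\begin{enumerate}
\item[(a)] $U\subseteq N_\ell$;
\item[(b)] $\ell(v\cdot v)\ge0$ for all $v\in\Syz(u)$;
\item[(c)] if $v\in\Syz(u)$ and $\ell(v\cdot v)=0$, then $v\in N_\ell^k$.
\end{enumerate}
These conditions are those of \cite[Theorem 1.4]{BSVZ}. The next two lemmas adapt that theorem and \cite[Lemma 2.4]{BSVZ} to our setting.

\begin{lemma}\label{lem:crit}
\begin{enumerate}
\item[(i)] Let $u$ be $2$-critical for $F\circ\sigma_k$, and let $\ell$ be the differential of $F$ at $\sigma_k(u)$. Then $(u,\ell)$ is admissible. If $\ell$ is non-negative, then $u$ is not spurious.
\item[(ii)] If $(u,\ell)$ is admissible and $u_1,\dots,u_k$ are linearly dependent, then $\ell$ is non-negative.
\end{enumerate}
\end{lemma}

\begin{proof}
The differential of $F\circ\sigma_k$ at $u$ is $v\mapsto2\ell(u\cdot v)$, and its Hessian is
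$$(v,v')\mapsto 2\ell(v\cdot v')+4F''(u\cdot v,u\cdot v').$$
This gives (a) and (b). A null vector of a semidefinite form lies in its kernel, which gives (c). By (a) we have $\ell(\sigma_k(u))=0$. So convexity yields $F(h)\ge F(\sigma_k(u))+\ell(h)$ for all $h$, and (i) follows.

For (ii), let $\sum c_iu_i=0$ be a non-trivial relation and apply (b) to $(c_1w,\dots,c_kw)$, for $w\in V$.
\end{proof}

We call $(u,\ell)$ {\em strictly admissible} if the $u_i$ are linearly independent, $U\subseteq N_\ell$, and $\ell(v\cdot v)>0$ for all $v\in\Syz(u)\setminus U^k$.

\begin{lemma}\label{lem:min}
Let $(u,\ell)$ be strictly admissible, and let $w\in V$ satisfy $\ell(w^2)<0$. Then, for a suitable inner product, $u$ is a non-global local minimum of $\Phi:=\|\sigma_k-w^2\|^2$, and the Hessian of $\Phi$ at $u$ has kernel $S_0:=\Syz(u)\cap U^k$.
\end{lemma}

\begin{proof}
Put $e:=\sigma_k(u)-w^2$, so that $\ell(e)>0$. Fix a Euclidean norm $\|\cdot\|_0$ on $\ker\ell$ and a constant $c>0$. Declare $e$ orthogonal to $\ker\ell$, with $\|e\|^2=\ell(e)$, and set $\|\cdot\|^2=c\|\cdot\|_0^2$ on $\ker\ell$. Then $\langle e,\cdot\rangle=\ell$. So $u$ is critical, with Hessian
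$$4\ell(v\cdot v)+8c\|u\cdot v\|_0^2 .$$
Both terms descend to $V^k/S_0$. There the second is positive semidefinite, and the first is positive definite on the kernel of the second. Hence the sum is positive definite on $V^k/S_0$ for large $c$.

The map $\sigma_k:U^k\to UU$ is a submersion at $u$. Its fiber through $u$ is therefore, near $u$, a manifold with tangent space $S_0$. This fiber consists of critical points of $\Phi$, all with the same value, and the Hessian is positive definite in the transverse directions. So $u$ is a local minimum. Finally, $\Phi(u)>0=\Phi(w,0,\dots,0)$.
\end{proof}

\subsection{Functionals and extensions of line bundles}\label{ss:ext}
In this subsection $C$ is smooth. Serre duality identifies $V_2^*$ with $\Ext^1(L,K\otimes L^{-1})$. So every $\ell\in V_2^*$ defines a rank two bundle with determinant $K$:
\begin{equation}\label{eq:ext}
0\to K\otimes L^{-1}\to E_\ell\to L\to0 .
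\end{equation}
Let $D$ be an effective divisor. The pull-back of \eqref{eq:ext} to $L(-D)$ has as its class the restriction of $\ell$ to $H^0(L^2(-D))$. Therefore (cf.\ \cite{LN})
\begin{equation}\label{eq:lift}
L(-D)\hookrightarrow L\text{ lifts to }E_\ell\iff \ell\text{ vanishes on }H^0(L^2(-D)).
\end{equation}
Taking for $D$ the divisor of a section of $L$, we see that $N_\ell$ is the image of $H^0(E_\ell)\to V$.

\begin{lemma}\label{lem:ext}
Let $g\ge1$, and let $0\ne U\subseteq N_\ell$ have base divisor $D$. Assume that $\ell$ does not vanish on $H^0(L^2(-D))$.
\begin{enumerate}
\item[(i)] One has $\dim UU\le4g-1$.
\item[(ii)] If $C$ is not hyperelliptic and $\dim U=g+1$, then $D=0$, $E_\ell\simeq\cO_C\oplus K$, and $H^0(E_\ell)$ maps isomorphically onto $U$. In this case
$$L\simeq K(T),\qquad U=N_\ell=\R s\oplus tH^0(K),$$
where $t$ is a section of $L\otimes K^{-1}$ with divisor $T$, $\deg T\ge2$, and $s\in V$ has no zero on $T$.
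\end{enumerate}
\end{lemma}

\begin{proof}
Lift $U$ linearly to $H^0(E_\ell)$, and let $E'\subseteq E_\ell$ be the subsheaf it generates. It maps onto $L(-D)$. If $E'$ had rank one, this map would be an isomorphism, contrary to \eqref{eq:lift}. So $E'$ is a rank two bundle generated by $U$. A general element of $U$ is a nowhere vanishing section of $E'$, and it gives
\begin{equation}\label{eq:E'}
0\to\cO_C\to E'\to K(-Z)\to0
\end{equation}
for some divisor $Z\ge 0$. The space $UU$ lies in the image of $H^0(\Sym^2E')$. Hence
$$\dim UU\le h^0(\cO_C)+h^0(K)+h^0(K^2)\le4g-1 .$$

In case (ii), sequence \eqref{eq:E'} gives $h^0(K(-Z))\ge g$. Thus $Z=0$, $E'=E_\ell$ and $D=0$. Moreover $H^0(E_\ell)\simeq U$, and every section of $K$ lifts to $E_\ell$. So the class of \eqref{eq:E'} in $H^0(K^2)^*$ vanishes on $H^0(K)H^0(K)$, and it is zero by Max Noether's theorem. The surjection $\cO_C\oplus K\to L$ is given by sections $s,t$ without common zeros. Finally, $h^0(L)\ge g+1$ forces $t\neq0$ and $\deg T\ge2$.
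\end{proof}

Part (ii) is an extremal case of Clifford's theorem for vector bundles (cf.\ \cite{Re}).

\section{The main result}

In this section we prove the following form of Theorem \ref{thm:main}, which no longer involves the function $F$.

\begin{theorem}\label{thm:main2}
\begin{enumerate}
\item[(i)] If $k\ge g+2$, then $\ell$ is non-negative for every admissible pair $(u,\ell)$.
\item[(ii)] If $C$ is smooth and not hyperelliptic, the same holds for $k=g+1$.
\item[(iii)] Under the assumptions of Theorem \ref{thm:main} {\rm (iii)}, there is a strictly admissible pair $(u,\ell)$ such that $\ell(w^2)<0$ for some $w\in V$.
\end{enumerate}
\end{theorem}

\begin{proof}
The three parts are Propositions \ref{prop:g+2}, \ref{prop:g+1} and \ref{prop:sharp}, proved in Sect.\ \ref{ss:base}, \ref{ss:nonhyp} and \ref{ss:sharp} respectively.
\end{proof}

\begin{remark}
(i) Theorem \ref{thm:main} follows from Theorem \ref{thm:main2} by Lemmas \ref{lem:crit} and \ref{lem:min}.

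\smallskip\noindent
(ii) Parts (i) and (ii) also apply to a convex function of several sums of squares, such as $\|h_0+p_1h_1+\dots+p_mh_m-f\|^2$ with fixed weights $p_j$. At a $2$-critical point, each partial differential is non-negative and vanishes on the corresponding $h_j$. This is the optimality condition on the product of the cones. Certificates of non-negativity on semialgebraic subsets of $C(\R)$ are therefore covered too.
\end{remark}

\subsection{Functionals supported on the base locus}\label{ss:base}
We begin with a local statement. At real points it rests on extracting square roots modulo the base locus, as in \cite{LYP}. At non-real points we use condition (c) instead. For a finite subscheme $Z\subset C$ and a closed point $z\in Z$, we put $A_z:=\cO_{Z,z}$ and we trivialize $L$ near $z$.

\begin{lemma}\label{lem:local}
Let $(u,\ell)$ be admissible, and assume that $\ell$ vanishes on $H^0(\mathcal I_Z\otimes L^2)$. Assume that for each $z\in Z$ there is a vector $b\in A_z^k$, with some entry a unit, such that the following holds: for every $a\in A_z$, some element of $\Syz(u)$ restricts to $ab$ at $z$ and to $0$ on the rest of $Z$. Then $\ell$ is non-negative.
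\end{lemma}

\begin{proof}
Since $\ell$ factors through a subspace of $H^0(L^2|_Z)$, we can write $\ell=\sum_z\ell_z$, where $\ell_z$ is an $\R$-linear functional on $A_z$. Let $w\in V$. It is enough to show that $\ell_z(w^2)\ge0$ for each $z$. By (b),
\begin{equation}\label{eq:loc}
\ell_z(a^2\,b\cdot b)\ge0\quad\text{for all }a\in A_z.
\end{equation}

Assume that $z$ is real. Then $b\cdot b$ has positive value at $z$. So it is the square of a unit $\beta$ of the Artinian local ring $A_z$, and we take $a=w/\beta$ in \eqref{eq:loc}.

Assume that $z$ is not real. Then $A_z$ contains a square root of $-1$. Multiplying $a$ by it shows that \eqref{eq:loc} is an equality for all $a$. By (c), $\ell_z(ab_jw)=0$ for all $a$ and $j$. Choose $j$ such that $b_j$ is a unit and take $a=w/b_j$. This gives $\ell_z(w^2)=0$.
\end{proof}

\begin{proposition}\label{prop:g+2}
If $k\ge g+2$ and $(u,\ell)$ is admissible, then $\ell$ is non-negative.
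\end{proposition}

\begin{proof}
By Lemma \ref{lem:crit} (ii) we may assume that the $u_i$ are independent. Let $Z$ be their base scheme, and define $\mathcal S$ by
$$0\to\mathcal S\to L^{\oplus k}\xrightarrow{\;u\;}\mathcal I_Z\otimes L^2\to0 .$$
Thus $\Syz(u)=H^0(\mathcal S)$. The sheaf $\mathcal K$ of Lemma \ref{lem:green} is contained in $\mathcal S$, and $\mathcal S/\mathcal K$ is supported on the finite set $Z$. Since $H^1(\mathcal K)=0$, we get $H^1(\mathcal S)=0$. Hence $H^0(\mathcal I_Z\otimes L^2)=UV$, and $\ell$ vanishes on this space.

The map $H^0(\mathcal S)\to\bigoplus_z\mathcal S_z/\mathcal K_z$ is also surjective, and local sections of $\mathcal K$ have entries in $\mathcal I_Z\otimes L$. So Lemma \ref{lem:local} applies, once we prove the following.

\begin{claim}\label{cl:unit}
For each $z\in Z$, some element of $\mathcal S_z$ has an entry which is a unit.
\end{claim}

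\begin{proof}[Proof of Claim \ref{cl:unit}]
Otherwise $u_1,\dots,u_k$ is a minimal system of generators of $I:=\mathcal I_{Z,z}$. The minimal number of generators does not change under complexification, so we may work over $\mathbb C$. Let $\widetilde\cO$ be the normalization of $\cO:=\cO_{C,z}$. A general $u_0\in U$ generates $I\widetilde\cO$. Hence
$$\dim I/u_0\cO\le\dim u_0\widetilde\cO/u_0\cO=\dim\widetilde\cO/\cO\le g .$$
So $I$ is generated by at most $g+1<k$ elements, a contradiction.
\end{proof}

\noindent This proves the Proposition.
\end{proof}

For smooth $C$ and independent $u_1,\dots,u_k$, we use from now on the following notation. We let $D$ be the base divisor of $U$, we put $L':=L(-D)$, and we define $M$ by
\begin{equation}\label{eq:M}
0\to M\to\cO_C^{\oplus k}\xrightarrow{\;u\;}L'\to0 .
\end{equation}
Then $\Syz(u)=H^0(M\otimes L)$.

\begin{lemma}\label{lem:smooth}
Let $C$ be smooth, $k\ge2$, and let $(u,\ell)$ be admissible with independent $u_i$.
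\begin{enumerate}
\item[(i)] If $\ell$ vanishes on $H^0(L^2(-D))$, and $H^1(M'\otimes L')=0$ for some non-zero subbundle $M'\subseteq M$, then $\ell$ is non-negative.
\item[(ii)] If $H^1(L')=0$ and $UH^0(L')=H^0(L'^2)$, then $\ell$ is non-negative.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the restriction $H^0(M'\otimes L)\to H^0(M'\otimes L|_D)$ is surjective. Apply Lemma \ref{lem:local} with $Z=D$, taking for $b$ a local section of $M'$ which does not vanish at $z$.

In (ii), sequence \eqref{eq:M} gives $H^1(M\otimes L')=0$, hence also $H^1(M\otimes L)=0$. So $H^0(L^2(-D))=UV$, and (i) applies with $M'=M$.
\end{proof}

\subsection{The non-hyperelliptic case}\label{ss:nonhyp}
For $k=g+1$ the functional need not be supported on the base locus. Lemma \ref{lem:ext} (ii) describes the exception.

\begin{proposition}\label{prop:g+1}
Let $C$ be smooth and not hyperelliptic. If $k=g+1$ and $(u,\ell)$ is admissible, then $\ell$ is non-negative.
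\end{proposition}

\begin{proof}
Again we may assume that the $u_i$ are independent. Then $h^0(L')>g$, so $H^1(L')=0$.

Suppose first that $\ell$ vanishes on $H^0(L^2(-D))$. By Lemma \ref{lem:smooth} (ii), we may assume that some non-zero $\lambda\in H^0(L'^2)^*$ vanishes on $UH^0(L')$. Apply Lemma \ref{lem:ext} (ii) to $L'$ and $\lambda$. It gives $L'\simeq K(T)$, with $T$ effective of degree at least $2$, and it shows that
$$M':=\ker(U\otimes\cO_C\to E_\lambda\simeq\cO_C\oplus K)$$
is a subbundle of $M$ isomorphic to $M_K$. We conclude by Lemmas \ref{lem:MK} and \ref{lem:smooth} (i).

Suppose now that $\ell$ does not vanish on $H^0(L^2(-D))$. Then Lemma \ref{lem:ext} (ii) applies to $L$ and $\ell$, and we use its notation. As above, $M':=\ker(U\otimes\cO_C\to E_\ell)\simeq M_K$ is a subbundle of $M\subset\cO_C^{\oplus k}$, of rank $g-1$. Since $H^1(M_K\otimes L)=0$, we have
$$H^0(L^2(-T))=tH^0(K)V\subseteq UV .$$
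So $\ell$ is induced by a functional $\ell_T$ on $H^0(L^2|_T)$. Let a bar denote restriction to $T$, and put
$$H:=H^0(L|_T),\qquad q(a,b):=\ell_T(ab),\qquad W:=H^0(M'\otimes L|_T)\subseteq H^k .$$
Let $Q$ be the restriction of the form $q^{\oplus k}$ to $W$.

The form $q$ is non-degenerate. Indeed, its kernel is an $\cO_T$-submodule of $H$. If it were non-zero, $\ell$ would vanish on $H^0(L^2(-T'))$ for some divisor $0\le T'<T$. By \eqref{eq:lift}, the line bundle $L(-T')$, of degree greater than $2g-2$, would then map non-trivially to $\cO_C\oplus K$, which is impossible. Let $n$ be the negative index of $q$.

\begin{claim}\label{cl:index}
The negative index of $Q$ plus the dimension of $\ker Q$ is at least $(g-1)n$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:index}]
Both $H$ and $W$ are orthogonal sums of their parts $H_z$ and $W_z$ at the closed points $z\in T$. So it is enough to treat each point.

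If $z$ is real, the Gram--Schmidt process gives an orthonormal basis of the direct summand $M'\otimes \cO_{T,z}$ of $\cO_{T,z}^k$, since units with positive value have square roots. Hence $W_z$ is isometric to $H_z^{\oplus(g-1)}$.

If $z$ is not real, multiplication by a square root of $-1$ in $\cO_{T,z}$ reverses the sign of both forms. So the negative index of $H_z$ is $\frac12\dim H_z$. For the same reason, the negative index plus the nullity of $W_z$ is at least $\frac12\dim W_z=\frac{g-1}2\dim H_z$.
\end{proof}

Assume that $\ell(w^2)<0$ for some $w\in V$. Since $s\in N_\ell$, the non-zero vector $\bar s$ is isotropic and orthogonal to $\bar w$. So $q$ is negative semidefinite on the plane $\langle\bar s,\bar w\rangle$, and $n\ge2$. Let $W_-\subseteq W$ be the sum of $\ker Q$ and of a maximal negative definite subspace. As $g\ge3$, Claim \ref{cl:index} gives
$$\dim W_-\ge2g-2>g .$$
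On the other hand, the image of $H^0(M'\otimes L)\to W$ has codimension at most $h^1(M_K\otimes K)=g$. Hence there is $v\in\Syz(u)$ with $0\ne\bar v\in W_-$.

By (b), $\ell(v\cdot v)=Q(\bar v,\bar v)$ must be zero, so $\bar v\in\ker Q$. By (c), all $v_i$ lie in $N_\ell=\R s\oplus tH^0(K)$. Thus $\bar v=(c_1\bar s,\dots,c_k\bar s)$ with $0\ne c\in\R^k$. For every $a\in H^0(\cO_T)$ we get
$$0=Q(\bar v,a\bar v)=|c|^2\,q(\bar s,a\bar s).$$
Since $\bar s$ generates the $\cO_T$-module $H$, this contradicts the non-degeneracy of $q$.
\end{proof}

\subsection{Spurious local minima below the threshold}\label{ss:sharp}
The functionals used here are combinations of point evaluations with one negative coefficient, of the kind introduced in \cite{Bl}.

\begin{proposition}\label{prop:sharp}
Let $C$ be smooth, $C(\R)\ne\emptyset$, and $\deg L$ sufficiently large. Assume that $1\le k\le g$, or that $C$ is hyperelliptic and $k=g+1$. Then there are a strictly admissible pair $(u,\ell)$ and $w\in V$ with $\ell(w^2)<0$.
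\end{proposition}

\begin{proof}
Let $k\le g$. By Theorem \ref{thm:real} we can write $L=K(\Delta)$, where $\Delta=x_0+\dots+x_m$ consists of distinct real points and $m\ge2g-1$. We view $V$ as the space of differentials with at most simple poles on $\Delta$, and we let $r_j$ be the residue at $x_j$. Choose a set $Z$ of $g-k$ general real points, and let $u$ be a basis of $U:=H^0(K(-Z))$. Suitable multiples of the evaluations on $Z$ and $\Delta$ define $\ell_\varepsilon\in V_2^*$ with
$$\ell_\varepsilon(w^2)=\sum_{z\in Z}w(z)^2+\sum_{j=1}^m r_j(w)^2-\Big(\frac1m+\varepsilon\Big)r_0(w)^2 .$$
Clearly $U\subseteq N_{\ell_\varepsilon}$.

Let $v\in\Syz(u)$, and let $\rho_j\in\R^k$ be its vector of residues at $x_j$. Then $\sum_{j=0}^m\rho_j=0$. Moreover, the polar part of $u\cdot v=0$ shows that the holomorphic differential $\rho_j\cdot u$ vanishes at $x_j$. By the Cauchy--Schwarz inequality, $\ell_0(v\cdot v)\ge0$. If equality holds, then $v$ vanishes on $Z$, $\rho_1=\dots=\rho_m=:\rho$ and $\rho_0=-m\rho$. In that case $\rho\cdot u$ has more than $2g-2$ zeros, so $\rho=0$ and $v\in U^k$.

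Hence $\ell_0$ is positive definite on $\Syz(u)/(\Syz(u)\cap U^k)$, and so is $\ell_\varepsilon$ for small $\varepsilon>0$. Thus $(u,\ell_\varepsilon)$ is strictly admissible. Take $w\in V$ with residues $(-m,1,\dots,1)$, and correct it by a holomorphic differential so that it vanishes on $Z$. Then $\ell_\varepsilon(w^2)=-\varepsilon m^2<0$.

Now let $C$ be hyperelliptic and $k=g+1$. Since $C(\R)\ne\emptyset$, there is a double cover $C\to\mathbb P^1$ defined over $\R$. Let $A$ be the pull-back of $\cO(1)$, so that $K\simeq A^{g-1}$. Write $L=A^g(\Delta)$, where $\Delta=x_0+\dots+x_m$ consists of distinct real points. Let $u$ be a basis of
$$U:=H^0(L(-\Delta))=H^0(A^g)=\Sym^gH^0(A),$$
and put $\ell_\varepsilon:=\sum_{j=1}^m\ev_{x_j}-\varepsilon\ev_{x_0}$. Sequence \eqref{eq:M} is pulled back from $\mathbb P^1$. Therefore
$$M\simeq(A^{-1})^{\oplus g},\qquad \Syz(u)\simeq H^0(K(\Delta))^{\oplus g}.$$
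Since $H^0(K(x_0))=H^0(K)$, a syzygy which vanishes at $x_1,\dots,x_m$ vanishes on all of $\Delta$, and so lies in $U^k$. As before, $(u,\ell_\varepsilon)$ is strictly admissible for small $\varepsilon>0$. Finally $H^1(A^g)=0$, so some $w\in V$ vanishes at $x_1,\dots,x_m$ but not at $x_0$. For this section, $\ell_\varepsilon(w^2)<0$.
\end{proof}

\section{General targets}

In this section we prove Theorem \ref{thm:generic}. We write $\Phi_f:=\|\sigma_k-f\|^2$.

\subsection{The rank of the Hessian}
Fix an inner product on $V_2$. Given $f$ and $u$, put $e:=\sigma_k(u)-f$, and let $N\subseteq V$ be the radical of the functional $\langle e,\cdot\rangle$. Then $u$ is critical for $\Phi_f$ if and only if $U\subseteq N$. The Hessian of $\Phi_f$ at $u$ is $4\mathcal H$, where
$$\mathcal H(v,v'):=\langle e,v\cdot v'\rangle+2\langle u\cdot v,u\cdot v'\rangle .$$

\begin{lemma}\label{lem:rank}
There is a proper algebraic subset $\mathcal B\subset V_2$ such that, for $f\notin\mathcal B$, every critical point of $\Phi_f$ satisfies
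$$\dim\ker\mathcal H=k\dim N-\dim NN .$$
\end{lemma}

\begin{proof}
Partition the algebraic set $\{(f,u)\;|\;u\text{ is critical for }\Phi_f\}$ into finitely many smooth semialgebraic strata, on each of which $\dim N$ is constant. By the semialgebraic Sard theorem, the critical values of the projections of the strata to $V_2$ lie in a proper algebraic subset $\mathcal B$.

Let $f\notin\mathcal B$ and let $u$ be critical. For each $y\in V_2$, there is a smooth path through $(f,u)$ in its stratum with tangent vector of the form $(y,v_y)$. The derivative of $e$ along it is $e_y:=2u\cdot v_y-y$. Differentiating the equations $\langle e,u\cdot v\rangle=0$ gives
\begin{equation}\label{eq:lin}
\langle e_y,u\cdot v\rangle+\langle e,v_y\cdot v\rangle=0,\quad\text{that is,}\quad \mathcal H(v_y,v)=\langle y,u\cdot v\rangle,
\end{equation}
for all $v\in V^k$. Along the path the spaces $N$ form a vector bundle. Differentiating $\langle e,ab\rangle=0$ for sections $a,b$ of this bundle gives
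\begin{equation}\label{eq:orth}
\langle e_y,NN\rangle=0 .
\end{equation}

Consider $\mu:N^k\to NN$, $v\mapsto u\cdot v$. Clearly $\ker\mu\subseteq\ker\mathcal H$. Conversely, let $v\in\ker\mathcal H$. Since $y$ is arbitrary in \eqref{eq:lin}, we get $u\cdot v=0$. The definition of $\mathcal H$ then gives $v\in N^k$. So $\ker\mathcal H=\ker\mu$.

It remains to show that $\mu$ is surjective. By \eqref{eq:lin},
$$\langle e_y,y'\rangle=2\mathcal H(v_{y'},v_y)-\langle y,y'\rangle$$
is symmetric in $y$ and $y'$. If $y\in NN$, then \eqref{eq:orth} gives $\langle e_y,y'\rangle=\langle e_{y'},y\rangle=0$ for all $y'$. So $e_y=0$. By \eqref{eq:lin} we get $v_y\in N^k$, and $y=\mu(2v_y)$.
\end{proof}

We combine this with the usual rank reduction for Gram matrices (cf.\ \cite{Pa,BM2}).

\begin{proposition}\label{prop:indep}
Let $f\notin\mathcal B$. If $u$ is a spurious $2$-critical point of $\Phi_f$, then the products $u_iu_j$, $i\le j$, are linearly independent.
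\end{proposition}

\begin{proof}
Assume that $\sum p_{ij}u_iu_j=0$ for a non-zero symmetric matrix $P=(p_{ij})$. After multiplying by a scalar, we may assume that the least eigenvalue of $P$ is $-1$. For $0\le\tau\le1$ put
$$u(\tau):=(I+\tau P)^{1/2}u .$$
Then $\sigma_k(u(\tau))=\sigma_k(u)$, so $e$ and $N$ do not depend on $\tau$. The entries of $u(\tau)$ lie in $U\subseteq N$, so $u(\tau)$ is critical. By Lemma \ref{lem:rank}, the Hessians at the points $u(\tau)$ form a continuous family of constant rank. Hence they all have the same signature, and $u(1)$ is $2$-critical. Its entries are linearly dependent. By Lemma \ref{lem:crit}, $u(1)$ is not spurious, and therefore neither is $u$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:generic}}
(i) By Theorem \ref{thm:main} (i) we may assume $g\ge1$. Let $f\notin\mathcal B$, and suppose that $u$ is spurious. By Proposition \ref{prop:indep}, the $u_i$ are independent and
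\begin{equation}\label{eq:big}
\dim UU=\tfrac12k(k+1)\ge4g .
\end{equation}
View $U$ as a base point free subspace of $H^0(L')$. If $H^1(L')\ne0$, then $L'$ is a subsheaf of $K$ and $\dim UU\le h^0(K^2)<4g$. So $H^1(L')=0$. By Lemmas \ref{lem:crit} (i) and \ref{lem:smooth} (ii), some non-zero $\lambda\in H^0(L'^2)^*$ vanishes on $UH^0(L')$. Lemma \ref{lem:ext} (i), applied to $L'$ and $\lambda$, now contradicts \eqref{eq:big}.

\smallskip\noindent
(ii) Since $C(\R)\ne\emptyset$, real line bundles are Zariski dense in $\operatorname{Pic}^{g+k}(C_{\mathbb C})$. By Theorem \ref{thm:BE}, there is a real line bundle $B$ of degree $g+k$ such that $h^0(B)=k+1$ and $\Sym^2H^0(B)\to H^0(B^2)$ is injective. By Theorem \ref{thm:real} we can write $L=B(\Delta)$, where $\Delta$ is a sum of distinct real points. Let $x_0$ be a general real point, let $u$ be a basis of $U:=H^0(B(-x_0))\subset V$, and take $w\in H^0(B)\setminus U$. Put
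$$\ell_\varepsilon:=\sum_{x\in\Delta}\ev_x-\varepsilon\ev_{x_0}.$$

A syzygy $v$ which vanishes on $\Delta$ has entries in $H^0(B)$. So the relation $u\cdot v=0$ holds already in $\Sym^2H^0(B)$, and $v=Pu$ for a skew-symmetric matrix $P$. It follows that $(u,\ell_\varepsilon)$ is strictly admissible for small $\varepsilon>0$. It also follows that $\Syz(u)\cap U^k$ is the tangent space to the orbit of $u$ under the orthogonal group $O(k)$. Moreover, $\ell_\varepsilon(w^2)<0$.

Take the inner product given by Lemma \ref{lem:min}. The group $O(k)$ acts freely on independent $k$-tuples, and $\Phi_{w^2}$ has a non-degenerate local minimum at the class of $u$ in the quotient manifold. By the implicit function theorem, $\Phi_f$ has a local minimum near $u$ for all $f$ near $w^2$. By continuity, its value is larger than $\Phi_f(w,0,\dots,0)$.

For $\deg L\ge2g+1$ the line bundle $L$ is normally generated, so the convex cone $\Sigma$ spans $V_2$. Hence every neighborhood of $w^2$ meets the interior of $\Sigma$. \qed

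\end{document}
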